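\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cv}{\mathfrak c_v}
\newcommand{\h}{\mathfrak h}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}

\title{Justification of a two-phase averaged system with memory\\ for heat-conducting ideal gases in three space dimensions}
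\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We derive a Baer--Nunziato type system from the compressible Navier--Stokes--Fourier equations for two immiscible ideal gases on the three-dimensional torus. The gases share their shear viscosity, all their other constants may differ, and the initial partition is merely measurable. The effective heat conductivity depends on the microscopic geometry, which the flow itself deforms. We prove that the averaged system is nevertheless closed and uniquely solvable. The conductivity of a fluid particle is a functional of its own history of strain and pressure relaxation, and this functional is determined by the initial partitions. It is deterministic for stationary ergodic partitions. The derivation holds for large data on the whole lifespan of the averaged solution, and globally in time under a smallness condition that allows any pressure ratio. The main tool is a scale-invariant stability estimate for flows with bounded divergence and curl.
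\end{abstract}

\section{Introduction}

Consider two viscous, heat-conducting ideal gases, labelled $+$ and $-$, on the torus $\T^3=\R^3/\Z^3$. At the \emph{mesoscopic} scale each point is occupied by one gas, and the color function $c\in\{0,1\}$ tells which. The density $\rho$, the velocity $u$ and the temperature $\theta$ obey
\begin{equation}\label{meso}
\left\{\begin{aligned}
\partial_tc+u\cdot\nabla c&=0,\\
\partial_t\rho+\Div(\rho u)&=0,\\
\partial_t(\rho u)+\Div(\rho u\otimes u)&=\Div S,\\
\partial_t(\cv(c)\rho\theta)+\Div(\cv(c)\rho\theta u)&=S:\nabla u+\Div(\kappa(c)\nabla\theta).
\end{aligned}\right.
\end{equation}
The stress and the pressure are
\[
S=2\mu\,\mathbb Du+(\lambda(c)\Div u-p)I,\qquad p=R(c)\rho\theta,
\]
where $\mathbb Du$ is the symmetric gradient and $f(c)=cf_++(1-c)f_-$ for $f\in\{\lambda,R,\cv,\kappa\}$. The constants $\mu,R_\pm,\mathfrak c_{v,\pm},\kappa_\pm$ are positive and $2\mu+3\lambda_\pm\ge0$. Set
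\[
\nu=2\mu+\lambda,\qquad \sigma=\nu(c)\Div u-p,\qquad \Omega=\nabla u-\nabla u^\top,
\]
so that
\begin{equation}\label{stress}
S=\sigma I+2\mu(\mathbb Du-\Div u\,I),\qquad \Div S=\nabla\sigma+\mu\Div\Omega .
\end{equation}
In one dimension the only viscosity is $\nu$, and here it may differ between the gases.

A \emph{macroscopic} mixture arises when the initial partition oscillates faster and faster. It is described by volume fractions $\alpha_+=\alpha$, $\alpha_-=1-\alpha$ and phase densities $\rho_\pm$. With $D_t=\partial_t+u\cdot\nabla$, the expected equations are of Baer--Nunziato type \cite{BN}:
\begin{equation}\label{macro}
\left\{\begin{aligned}
D_t\alpha&=\alpha(1-\alpha)\beta,\qquad D_t\rho_\pm=-\rho_\pm d_\pm,\\
\partial_t(\rho u)+\Div(\rho u\otimes u)&=\Div S,\\
\partial_t(\mathfrak e\theta)+\Div(\mathfrak e\theta u)&=S:\nabla u+\Div(K\nabla\theta).
\end{aligned}\right.
\end{equation}
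Here $\rho=\sum_\pm\alpha_\pm\rho_\pm$, $\mathfrak e=\sum_\pm\alpha_\pm\rho_\pm\mathfrak c_{v,\pm}$, and $S$ is given by \eqref{stress}. The quantity $\sigma$ and the expansion rates $d_\pm$ are determined by
\begin{equation}\label{rates}
\nu_\pm d_\pm=\sigma+p_\pm,\qquad p_\pm=R_\pm\rho_\pm\theta,\qquad \alpha_+d_++\alpha_-d_-=\Div u,
\end{equation}
and the relaxation rate is
\[
\beta=d_+-d_-=\frac{p_+-p_-+(\nu_--\nu_+)\Div u}{\alpha_-\nu_++\alpha_+\nu_-}.
\]
The partial masses $\alpha_\pm\rho_\pm$ then satisfy the continuity equation. To close the system one needs a law for the conductivity matrix $K$.

In one dimension, $K$ is the harmonic mean of $\kappa_\pm$ with weights $\alpha_\pm$, and the theory is well developed. The propagation of density oscillations goes back to Serre \cite{Se}. Baer--Nunziato systems were derived in \cite{BH19,BBL} for barotropic fluids and in \cite{BBGL} for gases without heat conduction. With heat conduction, Hillairet \cite{Hi19} treated short times, and Gonin--Joubert \cite{GJ} treated large data on arbitrary time intervals. The latter paper is our starting point. It also reviews the earlier Lagrangian results of Amosov and Zlotnik.

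In three dimensions, the derivations known to us concern barotropic fluids with common viscosities. They are due to Hillairet \cite{Hi07}, Bresch and Huang \cite{BHu}, Bresch and Hillairet \cite{BH15} and, for global weak solutions with two pressure laws, Burtea and Zatorska \cite{BZ}. In these works a Young measure carries all the relevant information, and the shape of the phases plays no role. This fails as soon as $\kappa_+\ne\kappa_-$. The effective conductivity then depends on the microscopic geometry, and the geometry is an unknown: it is sheared by the mean flow, and it is reshaped at every scale when one gas expands into the other. Homogenization with evolving geometry has been carried out for other equations when the interfaces are regular and periodically arranged, see for instance \cite{WP,Ed}. Here the interfaces have no regularity and the flow need not be Lipschitz.

Our objective is to close and justify \eqref{macro} in three dimensions, with no assumption on the geometry of the partition. The uniform bounds adapt the energies of Hoff \cite{Ho95,Ho97}, see also \cite{HL}. As in \cite{GJ}, we estimate $\Div(\kappa\nabla\theta)$ and never differentiate a coefficient. We obtain velocities with bounded divergence and curl, which is the class of Yudovich \cite{Yu}. However, Yudovich's stability estimate controls only the positions of particles, and an arbitrarily small displacement can completely change the conductivity of a fine enough mixture. The main new ingredient is a stability estimate for \emph{relative} positions, valid at all scales at once (Proposition \ref{key}). Its proof draws on the maximal function method of Crippa and De Lellis \cite{CDL}, on the gradients of Haj\l asz \cite{Ha} and on Lipschitz truncation \cite{AF}.

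\section{Main results}

We write $\dot f=D_tf$, $\av f=\int_{\T^3}f$, $\cL\theta=\Div(\kappa(c)\nabla\theta)$, and
\[
Y=\|\dot u\|_2^2+\|\nabla\theta\|_2^2,\quad
\cD=\|\nabla\dot u\|_2^2+\|\dot\theta\|_2^2+\|\cL\theta\|_2^2,\quad
N=\|\sigma\|_\infty+\|\Omega\|_\infty+\|\theta\|_\infty .
\]

\begin{definition}
A \emph{Hoff solution} on $[0,T]$ is a weak solution of \eqref{meso} with $0\le c\le1$, $\rho>0$, $\theta\ge0$, whose \emph{size}
\[
\sup_{[0,T]}\big(\|\rho\|_\infty+\|1/\rho\|_\infty+\|u\|_{H^1}+\|\theta\|_{H^1}+\|\dot u\|_2\big)+\int_0^T\cD
\]
is finite. A family of Hoff solutions is \emph{bounded} if their sizes are.
\end{definition}

\begin{theorem}\label{bounds}
Let $M\ge1$, and let the initial data satisfy
\begin{equation}\label{data}
0\le c_0\le1,\quad M^{-1}\le\rho_0\le M,\quad\theta_0\ge0,\quad
\|u_0\|_{H^1}+\|\theta_0\|_{H^1}+\|\Div S_0\|_2\le M .
\end{equation}
Then \eqref{meso} has a Hoff solution of size at most $C(M)$ on an interval $[0,T_0(M)]$. Moreover, there is $\delta=\delta(M)>0$ such that, if
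\begin{equation}\label{small}
0<\sup\theta_0\le M\inf\theta_0,\qquad
\|\Div S_0\|_2+\|\nabla\theta_0\|_2+\|p_0-\av{p_0}\|_2\le\delta,
\end{equation}
then there is a global Hoff solution, of size at most $C(M)$ on every interval $[t,t+1]$.
\end{theorem}

We now describe the closure. A \emph{pattern} is a measurable function $\chi:\T^3\to\{0,1\}$. A \emph{history} is a pair $\h=(G,\beta)$, where $G(t)$ is a continuous path of symmetric positive definite matrices and $\beta\in L^1_{loc}(\R_+)$. A history makes a pattern evolve through the \emph{cell problem}
\begin{equation}\label{cell}
\partial_t\chi_t+v\cdot\nabla\chi_t=0,\qquad v=\beta G\nabla\varphi,\qquad
\Div(G\nabla\varphi)=\chi_t-\av{\chi_t},\qquad\chi_{t=0}=\chi .
\end{equation}
This is a periodic, anisotropic version of the aggregation patch equation of \cite{BLL}. It has a unique global solution (Proposition \ref{cellprop}). For a uniformly elliptic symmetric matrix field $B$ on the unit cube, set
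\[
\xi\cdot\hom(B)\xi=\min_{\psi\in H^1(\T^3)}\int(\xi+\nabla\psi)\cdot B(\xi+\nabla\psi),
\qquad k(\chi,t,\h)=\hom\big(\kappa(\chi_t)G(t)\big).
\]
Throughout, $\omega(s)=s\ln(\mathrm e+1/s)$.

\begin{definition}\label{law}
A \emph{conductivity law} is a symmetric matrix function $\cK(a,t,\h)$, measurable in $a\in\T^3$ and continuous in $t$, which lies between $\kappa_{\min}G(t)$ and $\kappa_{\max}G(t)$ and has the following property. For each $L$ there is $C_L$ such that, if $|G_i^{\pm1}|<L$ on $[0,t]$ and $b=|\beta_1|+|\beta_2|$ satisfies $\int_0^tb<L$, then
\begin{equation}\label{osgood}
\begin{gathered}
|\cK(a,t,\h_1)-\cK(a,t,\h_2)|\le C_L\big(|G_1-G_2|(t)+\Gamma(t)\big),\\
\text{where}\quad\Gamma'=C_L\big(b\,\omega(\Gamma)+b|G_1-G_2|+|\beta_1-\beta_2|\big),\quad\Gamma(0)=0 .
\end{gathered}
\end{equation}
In particular, $\cK(a,t,\h)$ depends only on the restriction of $\h$ to $[0,t]$.
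\end{definition}

Let $X(t,a)$ be the flow of $u$ and $F=\nabla_aX$. We close \eqref{macro} by
\begin{equation}\label{closure}
K(t,X(t,a))=F\,\cK(a,t,\h_a)\,F^\top,\qquad
\h_a=\big(F^{-1}F^{-\top},\ \beta\circ X\big)(\cdot,a).
\end{equation}
A \emph{solution} of \eqref{macro}, \eqref{closure} on $[0,T]$ is a weak solution with $0\le\alpha\le1$, $\rho_\pm>0$ and $\nabla\theta\in L^2$, such that $\alpha,\rho_\pm,u,\nabla u,\theta$ are H\"older continuous on $[0,T]\times\T^3$.

\begin{theorem}\label{main}
Let $(c_0^\eps)$ be any sequence of patterns converging weakly-$\star$ to a Lipschitz function $\alpha_0$. There are a subsequence and a conductivity law $\cK$, constructed from $(c^\eps_0)$ and $\kappa_\pm$ alone, with the following property.

Let $\rho_{0,\pm},\theta_0$ be positive Lipschitz functions, and let $u_0\in C^2$. Consider mesoscopic data $(c_0^\eps,\rho_0^\eps,u_0^\eps,\theta_0)$ which satisfy \eqref{data} with a fixed $M$, where
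\[
\rho_0^\eps=c_0^\eps\rho_{0,+}+(1-c_0^\eps)\rho_{0,-},\qquad u_0^\eps\rightharpoonup u_0\ \text{ in }H^1 .
\]
\begin{enumerate}
\item[(i)] The system \eqref{macro}, \eqref{closure} with data $(\alpha_0,\rho_{0,\pm},u_0,\theta_0)$ has a unique solution, with maximal existence time $T^*\ge T_0(M)$. If the mesoscopic data satisfy \eqref{small}, then $T^*=\infty$.
\item[(ii)] For every $T<T^*$ there is a bounded family of Hoff solutions on $[0,T]$ with these data, defined for all small $\eps$.
\item[(iii)] Every such bounded family converges to the solution in (i). More precisely,
\[
\sup_{[0,T]}\big(\|u^\eps-u\|_\infty+\|\theta^\eps-\theta\|_2+\|\rho^\eps-c^\eps\rho_+-(1-c^\eps)\rho_-\|_\infty\big)\to0,
\]
and for every $t$, $c^\eps(t)\rightharpoonup\alpha(t)$ weakly-$\star$ and $\kappa(c^\eps(t))I$ H-converges to $K(t)$.
\end{enumerate}
\end{theorem}

For statistically regular partitions no extraction is needed, and the law can be computed from \eqref{cell}.

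\begin{theorem}\label{examples}
\begin{enumerate}
\item[(i)] If $c_0^\eps(x)=\chi(x/\eps)$ with $\eps=2^{-n}$, then $\cK(a,t,\h)=k(\chi,t,\h)$.
\item[(ii)] Let $Z$ be a measurable stationary ergodic random field on $\R^3$, with $Z(0)$ uniform on $[0,1]$, and let $c_0^\eps(x)=\mathbf 1_{\{Z(x/\eps)<\alpha_0(x)\}}$. Then the limit
\[
k_*(s,t,\h)=\lim_{\ell\to\infty}k\big(\mathbf 1_{\{Z(\ell\,\cdot)<s\}}\big|_{(0,1)^3},t,\h\big)
\]
exists almost surely and is deterministic. Almost surely, Theorem \ref{main} holds for the whole family $\eps\to0$, with $\cK(a,t,\h)=k_*(\alpha_0(a),t,\h)$.
\item[(iii)] If $\kappa_+\neq\kappa_-$, there are a pattern $\chi$ and histories $\h_i=(G_i,\beta)$, with $G_i(0)=G_i(3)=I$, such that $k(\chi,3,\h_1)\ne k(\chi,3,\h_2)$. Hence the law is in general not a function of the current strain and volume fraction.
\end{enumerate}
\end{theorem}

\begin{remark}
The bound on $\Div S_0$ is a compatibility condition, which contains the continuity of the normal stress across the interfaces. It does not restrict the macroscopic data. Indeed, with $\sigma_0$ given by \eqref{rates}, one may take
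\[
u_0^\eps=u_0+\nabla\Delta^{-1}\Big(\frac{\sigma_0+s^\eps+p_0^\eps}{\nu(c_0^\eps)}-\Div u_0\Big),
\]
where the constant $s^\eps\to0$ gives the bracket zero mean. Condition \eqref{small} holds for any such data once $(u_0^\eps,\theta_0)$ is multiplied by a small constant, so it allows any ratio $p_+/p_-$. Also, $T^*=\infty$ for constant macroscopic data of any size, since \eqref{macro} then reduces to ordinary differential equations with $\theta$ constant and $\sigma$ bounded.

We do not claim global existence for all large data, nor uniqueness of the mesoscopic solutions. The common shear viscosity is essential to our proof, through \eqref{stress}.
\end{remark}

Section \ref{sec:est} contains the estimates behind Theorem \ref{bounds}, and Appendix \ref{app:ex} completes its proof. Theorem \ref{main} is proved in Section \ref{sec:hom}, and Theorem \ref{examples} in Section \ref{sec:ex}. Appendix \ref{app:not} collects the notation and the classical results (F1)--(F5) that we use. All constants may depend on the physical coefficients.

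\section{A priori estimates}\label{sec:est}

In this section $(c,\rho,u,\theta)$ is a smooth solution with $0\le c\le1$ and $\theta>0$, whose data satisfy \eqref{data}. The momentum and the energy $\int\rho(|u|^2/2+\cv\theta)$ are conserved. Implicit constants depend on $M$ and on a bound for $\rho$ and $1/\rho$.

\subsection{Elliptic estimates}

\begin{prop}\label{ell}
There are $m\in(2,3]$ and $\gamma,\iota\in(0,1)$, depending only on $\kappa_\pm$, such that
\begin{gather}
\|\nabla\sigma\|_s+\|\nabla\Omega\|_s\lesssim\|\dot u\|_s\quad(s=2,6),\qquad\|\dot u\|_6\lesssim\|\nabla\dot u\|_2,\label{e1}\\
\|\nabla\theta\|_m+\|\theta-\av\theta\|_{C^\gamma}\lesssim\|\cL\theta\|_2,\label{e2}\\
\|\nabla u\|_s\lesssim_s\|\sigma-\av\sigma\|_s+\|\Omega\|_s+\|p-\bar p\|_s\quad(2\le s<\infty,\ \bar p\in\R),\label{e3}\\
Y\lesssim\cD,\qquad\|(\sigma,\nabla u,\theta)\|_6^2\lesssim1+Y,\qquad N^2\lesssim(1+Y)^{\iota}(1+\cD)^{1-\iota}.\label{e4}
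\end{gather}
\end{prop}

\begin{proof}
By \eqref{stress}, $\rho\dot u=\nabla\sigma+\mu\Div\Omega$ is a Helmholtz decomposition, and $\int\rho\dot u=0$. This gives \eqref{e1}. Estimate \eqref{e2} combines the theorems of Meyers \cite{Me} and De Giorgi. Next, $\nu\Div u$ differs from $(\sigma-\av\sigma)+(p-\bar p)$ by a constant, which is controlled by these two terms because $\int\Div u=0$. The div-curl estimate gives \eqref{e3}. The energy bounds $\av\theta$, and $\int(\sigma+p)/\nu=0$ gives $|\av\sigma|\lesssim1+\|\nabla\sigma\|_2$. Now \eqref{e4} follows from Sobolev's inequality and interpolation between $L^2$ and $C^\gamma$.
\end{proof}

These estimates also hold, at almost every time, for Hoff solutions.

\subsection{Closure of the estimates}

\begin{prop}\label{energy}
Let $q=2m/(m-2)\ge6$. There are $\eta>0$ and a functional $\widetilde Y$, comparable to $Y$, such that
\begin{equation}\label{star}
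\widetilde Y'+\eta\cD\lesssim\|\nabla u\|_4^4+\|\theta\nabla u\|_2^2+\|\nabla u\|_q^2\,Y\lesssim N^2(1+Y).
\end{equation}
\end{prop}

\begin{proof}
Applying $D_t+\Div u$ to $\rho\dot u=\Div S$ gives
\[
\rho D_t\dot u=\Div\big(\dot S+S\Div u-S\nabla u^\top\big).
\]
All coefficients are constant along trajectories, and $\dot p=R\rho\dot\theta-p\Div u$. Hence the matrix in brackets is $2\mu\mathbb D\dot u+\lambda\Div\dot u\,I+O(|\nabla u|^2+\theta|\nabla u|+|\dot\theta|)$. For any periodic field $w$,
\begin{equation}\label{coer}
\int2\mu|\mathbb Dw|^2+\lambda(\Div w)^2=\int\nu(\Div w)^2+\mu|\operatorname{curl}w|^2\gtrsim\|\nabla w\|_2^2 .
\end{equation}
Testing with $\dot u$, we obtain for some $\eta>0$
\begin{equation}\label{h1}
\frac d{dt}\int\rho|\dot u|^2+\eta\|\nabla\dot u\|_2^2\lesssim\|\nabla u\|_4^4+\|\theta\nabla u\|_2^2+\|\dot\theta\|_2^2 .
\end{equation}
Next we square the equation $\cv\rho\dot\theta-\cL\theta=S:\nabla u$ and divide by $\cv\rho$. Since $D_t\kappa=0$,
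\[
-2\int\dot\theta\,\cL\theta=\frac d{dt}\int\kappa|\nabla\theta|^2+O\Big(\int|\nabla u||\nabla\theta|^2\Big).
\]
Therefore
\begin{equation}\label{h2}
\frac d{dt}\int\kappa|\nabla\theta|^2+\int\Big(\cv\rho\dot\theta^2+\frac{(\cL\theta)^2}{\cv\rho}\Big)
\lesssim\|\nabla u\|_4^4+\|\theta\nabla u\|_2^2+\|\nabla u\|_q\|\nabla\theta\|_2\|\nabla\theta\|_m .
\end{equation}
We absorb $\|\nabla\theta\|_m$ by \eqref{e2}, and add a large multiple of \eqref{h2} to \eqref{h1}. This proves the first inequality. The second follows from \eqref{e3} and \eqref{e4}.
\end{proof}

\begin{cor}\label{local}
(a) The size of the solution on $[0,T]$ is bounded in terms of $M$, $T$ and $\int_0^TN^2$.
(b) There is $T_0(M)>0$ such that the size is at most $C(M)$ when $T\le T_0(M)$.
\end{cor}

\begin{proof}
The equation $\nu D_t\ln\rho=-\sigma-R\rho\theta$ bounds $\rho$, first from above and then from below, in terms of $M$ and $\int N$. Gr\"onwall's lemma in \eqref{star} gives (a).

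As long as $(2M)^{-1}\le\rho\le2M$, \eqref{star} and \eqref{e4} give $\widetilde Y'+\frac\eta2\cD\lesssim(1+Y)^{1+1/\iota}$. So $Y$ and $\int\cD$ stay bounded for a short time, and $\int_0^tN\lesssim\sqrt t$. For $t\le T_0(M)$ this strictly improves the assumed bound on $\rho$, and (b) follows by continuity.
\end{proof}

\subsection{Global in time bounds}

\begin{prop}\label{global}
If \eqref{small} holds with $\delta$ small enough in terms of $M$, then the size of the solution on any time interval of length at most one is at most $C(M)$.
\end{prop}

\begin{proof}
By Galilean invariance we assume $\int\rho u=0$. The function $r=R(c)\rho$ solves the continuity equation. Define
\[
\bar r=\av r,\qquad\vartheta=\frac{\int\rho(|u|^2/2+\cv\theta)}{\int\rho\cv},\qquad r_*(t)=\frac{\av{r/\nu}}{\av{1/\nu}} .
\]
The first two quantities are constant in time. Both $r_0$ and $r_*$ take values in an interval $[1/M_1,M_1]$, with $M_1=M_1(M)$. We work on a time interval where
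\begin{equation}\label{boot}
(4M_1)^{-1}\le r\le4M_1,\qquad Y\le y_0,
\end{equation}
with $y_0\le1$ to be chosen, and we improve these bounds. Below, $o(1)$ tends to zero with $\delta$, uniformly in time and in $\vartheta\in(0,C(M)]$.

\emph{Step 1: low norms.} By \eqref{small}, \eqref{e1} and \eqref{e3},
\[
Y(0)^{1/2}+\|u_0\|_2+\|\theta_0-\vartheta\|_2+\vartheta\|r_0-\bar r\|_2\lesssim\delta .
\]
We claim that $\|u\|_2+\|\theta-\vartheta\|_1+\vartheta\|r-\bar r\|_1=o(1)$. If $\vartheta\le\sqrt\delta$, this follows from conservation of energy. Otherwise, let $h(x)=x-1-\ln x$ and use the entropy identity
\[
\frac d{dt}\int\Big(\frac{\rho|u|^2}{2\vartheta}+\cv\rho\,h\Big(\frac\theta\vartheta\Big)+r\,h\Big(\frac{\bar r}r\Big)\Big)
=-\int\Big(\frac{2\mu|\mathbb Du|^2+\lambda(\Div u)^2}\theta+\frac{\kappa|\nabla\theta|^2}{\theta^2}\Big)\le0 .
\]
In this case $\theta_0\ge\vartheta/(2M)$, so the integral on the left is initially $O(\delta^2/\vartheta^2)=O(\delta)$. The claim follows.

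By interpolation, $\|\theta-\vartheta\|_2=o(1)$ and $P:=\vartheta\|r-\bar r\|_q=o(1)$. Also $P\lesssim\vartheta$. Testing the momentum equation with $u$ and using \eqref{coer},
\[
\|\nabla u\|_2^2\lesssim\|\dot u\|_2\|u\|_2+\|p-\vartheta\bar r\|_2^2=o(1).
\]

\emph{Step 2: high norms.} The mean of $\theta$ with weight $\cv\rho$ differs from $\vartheta$ by $O(\|u\|_2^2)$, which is at most $o(1)\|\nabla u\|_2$. Proposition \ref{ell} with $\bar p=\vartheta\bar r$ therefore gives
\begin{gather*}
\|\nabla u\|_6+\|\theta-\vartheta\|_6\lesssim Y^{1/2}+P,\qquad\|\nabla u\|_q\lesssim\cD^{1/2}+o(1),\\
N_0:=\|\sigma-\av\sigma\|_\infty+\|\theta-\vartheta\|_\infty\lesssim\cD^{1/2}+o(1)\vartheta .
\end{gather*}
The middle term of \eqref{star} is thus bounded by a constant times
\[
Y^2+P^4+\vartheta^2\|\nabla u\|_2^2+(\cD+o(1))Y\lesssim(y_0+o(1))\cD+o(1)\vartheta^2 .
\]
For $y_0$ small we get $\widetilde Y'+\frac\eta2\cD\le o(1)\vartheta^2$. Since $Y\lesssim\cD$, there is $\eta'>0$ with
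\[
Y(t)+\int_t^{t+1}\cD\lesssim\delta^2\mathrm e^{-\eta't}+o(1)\vartheta^2,
\]
the integral being restricted to the interval of \eqref{boot}. In particular $Y\le y_0/2$. Summing over unit intervals, we also get
\begin{equation}\label{N0}
\int_s^tN_0\le o(1)\big(1+\vartheta(t-s)\big).
\end{equation}

\emph{Step 3: the density.} The identity $\int(\sigma+r\theta)/\nu=0$ gives $\av\sigma=-\vartheta r_*+O(N_0)$. Hence
\[
\nu D_t\ln r=\vartheta(r_*-r)+O(N_0).
\]
On a piece of trajectory where $r\ge2M_1$, the first term on the right is at most $-M_1\vartheta$. By \eqref{N0}, $\ln r$ can increase there only by $o(1)$. Likewise, it can decrease only by $o(1)$ where $r\le1/(2M_1)$. So $(3M_1)^{-1}\le r\le3M_1$, and \eqref{boot} persists.
\end{proof}

\section{Homogenization}\label{sec:hom}

The proof of Theorem \ref{main} has four stages.
\begin{itemize}
\item We pass to the limit in every term except the heat flux.
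\item We prove a stability estimate for the conductivity of transported patterns, and use it to construct a candidate law from the initial partitions.
\item We zoom in on a macroscopic trajectory, and compare the true flow with the cell problem. This identifies the heat flux.
\item We prove uniqueness for the limit system, and use it to extend the mesoscopic solutions.
\end{itemize}

\subsection{Strong convergence of the velocity, the temperature and \texorpdfstring{$\sigma$}{sigma}}

\begin{prop}\label{compact}
Consider a bounded sequence of Hoff solutions on $[0,T]$. Along a subsequence, $u^\eps\to u$ uniformly, $\theta^\eps\to\theta$ in $C_tL^2$, and
\[
(\theta^\eps,\sigma^\eps,\Omega^\eps)\to(\theta,\sigma,\Omega)\quad\text{in }L^2_tC^0 .
\]
This last limit belongs to $L^2_tC^\gamma$ for some $\gamma>0$. The flows $X^\eps$ and their inverses converge uniformly to the flow $X$ of $u$ and its inverse. With $S$ defined by \eqref{stress}, $S^\eps\to S$ and $S^\eps:\nabla u^\eps\to S:\nabla u$ in distributions.
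\end{prop}

\begin{proof}
By Proposition \ref{ell}, $u^\eps$ is bounded in $L^\infty_tW^{1,6}\cap W^{1,\infty}_tL^2$, $\theta^\eps$ is bounded in $L^\infty_tH^1\cap H^1_tL^2\cap L^2_tC^\gamma$, and $(\sigma^\eps,\Omega^\eps)$ is bounded in $L^\infty_tH^1\cap L^2_tW^{1,6}$. The Aubin--Lions lemma and interpolation give the convergence of $u^\eps$, $\theta^\eps$ and $\Omega^\eps$. That of the flows follows from (F1).

For $\sigma^\eps$, let $\phi_\delta$ be a mollifier in space and $w^\eps=1/\nu(c^\eps)$. Then
\[
\sigma^\eps\,(\phi_\delta*w^\eps)=\phi_\delta*\big(\Div u^\eps-w^\eps R(c^\eps)\rho^\eps\theta^\eps\big)+O_{L^2}(\delta\|\nabla\sigma^\eps\|_2).
\]
Any smooth function of $(c^\eps,\rho^\eps)$ is bounded, and its time derivative is bounded in $L^\infty_tH^{-1}$. So for fixed $\delta$ both convolutions are precompact in $C([0,T]\times\T^3)$. As $\phi_\delta*w^\eps\ge1/\nu_{\max}$, the sequence $\sigma^\eps$ is precompact in $L^2_tL^2$, and hence in $L^2_tC^0$.

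Finally, $S^\eps:\nabla u^\eps=\Div(S^\eps u^\eps)-u^\eps\cdot\Div S^\eps$, and both products pass to the limit.
\end{proof}

\subsection{The macroscopic model up to the heat flux}

From now on the data are those of Theorem \ref{main}.

\begin{prop}\label{limit}
In the setting of Proposition \ref{compact}, there are continuous functions $\alpha,\rho_\pm$ for which the convergences of $c^\eps$ and $\rho^\eps$ in Theorem \ref{main}(iii) hold. The system \eqref{macro} is satisfied, with the weak limit of $\kappa(c^\eps)\nabla\theta^\eps$ in place of $K\nabla\theta$. For some $\gamma>0$,
\begin{equation}\label{reg}
\nabla u,\ \beta\in L^2_tC^\gamma,\qquad F,\ \alpha\circ X,\ \rho_\pm\circ X\in H^1_tC^\gamma .
\end{equation}
Moreover,
\begin{equation}\label{structure}
\|\Div(u^\eps-u)-\beta(c^\eps-\alpha)\|_\infty+\|\Omega^\eps-\Omega\|_\infty\to0\quad\text{in }L^2(0,T).
\end{equation}
\end{prop}

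\begin{proof}
Let $J^\eps$ be the Jacobian of $X^\eps$. By (F1),
\begin{equation}\label{lag}
c^\eps\circ X^\eps=c^\eps_0,\qquad\rho^\eps\circ X^\eps=\frac{\rho_0^\eps}{J^\eps},\qquad
\nu(c^\eps_0)\partial_tJ^\eps=(\sigma^\eps\circ X^\eps)J^\eps+R(c^\eps_0)\rho^\eps_0\,\theta^\eps\circ X^\eps .
\end{equation}
Thus $J^\eps=c^\eps_0J^\eps_++(1-c_0^\eps)J^\eps_-$, where $J_\pm^\eps$ is defined on the whole torus by
\[
\nu_\pm\partial_tJ_\pm^\eps=(\sigma^\eps\circ X^\eps)J_\pm^\eps+R_\pm\rho_{0,\pm}\,\theta^\eps\circ X^\eps,\qquad J^\eps_\pm(0)=1 .
\]
By Proposition \ref{compact}, $J^\eps_\pm$ converges uniformly to the positive solution $J_\pm$ of the limit equation. Passing to the limit in the change of variables formula shows that $X$ has Jacobian $J=\alpha_0J_++(1-\alpha_0)J_-$. In the same way, $c^\eps$ and $\rho^\eps$ converge as stated, with
\[
\alpha\circ X=\alpha_0J_+/J,\qquad\rho_\pm\circ X=\rho_{0,\pm}/J_\pm .
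\]
Set $d_\pm=(\sigma+p_\pm)/\nu_\pm$. Then $\Div u^\eps-c^\eps d_+-(1-c^\eps)d_-\to0$ in $L^2_tL^\infty$, which gives \eqref{rates} and \eqref{structure}. The relation $\partial_tJ_\pm=J_\pm\,d_\pm\circ X$ gives the first line of \eqref{macro}. The other lines follow from Proposition \ref{compact}.

The maps $X^{\pm1}$ are H\"older continuous and $\sigma,\theta\in L^2_tC^\gamma$. After lowering $\gamma$, we deduce $J_\pm\in H^1_tC^\gamma$ and then $d_\pm,\Div u\in L^2_tC^\gamma$. Since also $\Omega\in L^2_tC^\gamma$, the elliptic Schauder estimate gives \eqref{reg}.
\end{proof}

\subsection{Stability of the conductivity of a transported pattern}

For a constant symmetric positive definite matrix $G$, we combine the curl and the divergence into
\begin{equation}\label{M}
\cM_Gv=\nabla v\,G-G\nabla v^\top+(\Div v)G,\qquad\text{so that}\quad\Div(\nabla v\,G)=\Div\cM_Gv .
\end{equation}

\begin{prop}\label{key}
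Let $L\ge1$. There are $q\in[2,\infty)$ and $C$, depending only on $L$ and $\kappa_\pm$, with the following property. For $i=1,2$, let $G_i(t)$ be continuous with $|G_i^{\pm1}|\le L$. Let $v_i\in L^1(0,T;H^1(\T^3))$, with flow $\Phi_i$, and assume that
\[
M_i:=\cM_{G_i}v_i\quad\text{satisfies}\quad\|M_i(t)\|_\infty\le b(t),\qquad\int_0^Tb\le L .
\]
Let $\chi_i$ be patterns, and set
\[
B_i(t)=\kappa\big(\chi_i\circ\Phi_i(t)^{-1}\big)G_i(t),\qquad e(t)=\|M_1\circ\Phi_1-M_2\circ\Phi_2\|_q .
\]
Then there is a measurable function $n:[0,T]\to[0,1]$ such that, for all $t$,
\begin{gather}
n(t)\le C\int_0^t\big(b\,\omega(n)+b|G_1-G_2|+e\big),\label{k1}\\
|\hom B_1(t)-\hom B_2(t)|\le C\big(n(t)+|G_1-G_2|(t)+\|\chi_1-\chi_2\|_q\big).\label{k2}
\end{gather}
If $n(t)=0$, then $\Phi_2(t)-\Phi_1(t)$ is constant.
\end{prop}

\begin{proof}
The exponent $q$ is fixed in Step 5. The other steps work for every $q\in[2,\infty)$.

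\emph{Step 1: a distance between flows.} For $f\in L^q(\T^3\times\T^3)$, let
\[
\tn f=\inf\big\{\|g\|_q:\ g\ge0,\ |f(a,a')|\le g(a)+g(a')\ \text{a.e.}\big\}.
\]
By weak compactness in $L^q$, the infimum is attained when finite, and $\tn\cdot$ is lower semicontinuous. It is also convex and homogeneous, so Jensen's inequality gives $\tn{\int f\,dt}\le\int\tn f\,dt$.

Put $W=v_2\circ\Phi_2-v_1\circ\Phi_1$ and $\xi=\int_0^tW$, so that $\Phi_2=\Phi_1+\xi$. For $a\ne a'$ define
\[
\ell=\operatorname{dist}\big(\Phi_1(t,a),\Phi_1(t,a')\big),\qquad
f(t,a,a')=\min\Big(1,\frac{|\xi(t,a)-\xi(t,a')|}\ell\Big),\qquad n(t)=\tn{f(t)} .
\]
Let $A=C_*(|\nabla v_1|^*\circ\Phi_1+|\nabla v_2|^*\circ\Phi_2)$, where $|\nabla v|^*$ is the maximal function and $C_*$ is the constant in \eqref{haj}. The function $f$ is absolutely continuous in $t$. Where $f<1$, the distance between $\Phi_2(a)$ and $\Phi_2(a')$ is at most $2\ell$. Hence, almost everywhere,
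\begin{equation}\label{df}
|\partial_tf|\le\mathbf 1_{\{f<1\}}\Big(\frac{|W(a)-W(a')|}\ell+f\,\big(A(a)+A(a')\big)\Big)\le3\big(A(a)+A(a')\big).
\end{equation}
By (F1), $\|A\|_s\le C_0sb$ for all $s\ge2$. Let $C_1=\mathrm e^2C_0q$ and $\Lambda\ge1$. Chebyshev's inequality with $s=q\Lambda$ gives
\begin{equation}\label{tail}
A\le C_1b\Lambda+A_\Lambda,\qquad\|A_\Lambda\|_q\lesssim b\,\mathrm e^{-\Lambda},\qquad\text{where }A_\Lambda=(A-C_1b\Lambda)_+ .
\end{equation}

\emph{Step 2: Lipschitz truncation.} Fix $t$ and a minimizer $g$ for $f(t)$. Let $E$ be the set of Lebesgue points of $g$ at which $g<1/8$. Then $|E^c|^{1/q}\le8n$. Since $f$ is continuous off the diagonal,
\begin{equation}\label{lipE}
|\xi(a)-\xi(a')|\le(g(a)+g(a'))\,\ell\le\ell/4\qquad\text{for all distinct }a,a'\in E .
\end{equation}
Extend $\xi\circ\Phi_1^{-1}$ from $\Phi_1(E)$, component by component, to a $\frac12$-Lipschitz map $\tilde\xi:\T^3\to\R^3$. Then $\Psi=\mathrm{id}+\tilde\xi$ is a homeomorphism of the torus, and $\Psi^{\pm1}$ are $2$-Lipschitz.

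Almost every point of $\Phi_1(E)$ is a density point at which $\tilde\xi$ is differentiable and $g\circ\Phi_1^{-1}$ is approximately continuous. There, \eqref{lipE} gives $|\nabla\tilde\xi|\le2g\circ\Phi_1^{-1}$. Almost everywhere else, $|\nabla\tilde\xi|\le\frac12\le4g\circ\Phi_1^{-1}$. Thus
\begin{equation}\label{Psi}
\Psi\circ\Phi_1=\Phi_2\ \text{ on }E,\qquad\|\nabla\Psi-I\|_q+|E^c|^{1/q}\lesssim n .
\end{equation}

\emph{Step 3: an elliptic equation for the difference of the velocities.} Let $w=v_2\circ\Psi-v_1$, so that $W=w\circ\Phi_1$ on $E$. We change variables by $\Psi$ in the equation \eqref{M} for $v_2$, and subtract the equation for $v_1$. This gives
\[
\Div(\nabla w\,G_1)=\Div\Big[(\nabla v_2\circ\Psi)\big(\nabla\Psi\,G_1-G_2\cof\nabla\Psi\big)+(M_2\circ\Psi)\cof\nabla\Psi-M_1\Big].
\]
The function $|\nabla v_2|\circ\Psi$ admits a splitting like \eqref{tail}. By \eqref{Psi}, $\|M_2\circ\Psi-M_1\|_q\lesssim e+bn$. The Calder\'on--Zygmund estimate therefore yields
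\begin{equation}\label{w}
\|\nabla w\|_q\lesssim b\big(\Lambda n+\mathrm e^{-\Lambda}\big)+b|G_1-G_2|+e .
\end{equation}

\emph{Step 4: proof of \eqref{k1}.} We claim that $|\partial_tf|\le\tilde g(a)+\tilde g(a')$ almost everywhere, with
\[
\tilde g=C\big(|\nabla w|^*\circ\Phi_1+b\Lambda g+A_\Lambda\big).
\]
If $a,a'\in E$, use the first bound in \eqref{df}. Its first term is controlled by \eqref{haj} applied to $w$. Its second term is controlled by \eqref{tail} and $f\le\min(1,g(a)+g(a'))$. If one of the points is outside $E$, use the second bound in \eqref{df}, together with \eqref{tail} and $1\le8(g(a)+g(a'))$. This proves the claim.

So $\tn{\partial_tf}$ is bounded by the right side of \eqref{w}. Choose $\Lambda=\ln(\mathrm e+1/n)$, or let $\Lambda\to\infty$ if $n=0$. Since $f(0)=0$, integration in time gives \eqref{k1}.

\emph{Step 5: proof of \eqref{k2}.} As $\Psi-\mathrm{id}$ is periodic, a change of variables in the definition of $\hom$ shows that $\hom B_2=\hom\widetilde B$, where
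\[
\widetilde B=\det\nabla\Psi\,(\nabla\Psi)^{-1}(B_2\circ\Psi)(\nabla\Psi)^{-\top}.
\]
The ellipticity constants of $B_1$ and $\widetilde B$ depend only on $L$ and $\kappa_\pm$. We let $q$ be the corresponding exponent in (F3). By \eqref{Psi},
\[
\|\widetilde B-B_1\|_q\lesssim n+|G_1-G_2|+\|\chi_1-\chi_2\|_q,
\]
and (F3) gives \eqref{k2}. The last assertion follows from the definition of $n$.
\end{proof}

The modulus $\omega$ satisfies Osgood's condition. Hence \eqref{k1} forces $\sup n\to0$ when $\int(b|G_1-G_2|+e)\to0$ with $L$ fixed. The estimate involves no length scale of the patterns.

\subsection{Construction of a candidate conductivity law}

\begin{prop}\label{cellprop}
The cell problem \eqref{cell} has a unique global solution. Its volume fraction $m=\av{\chi_t}$ solves $m'=\beta m(1-m)$. The function $k(\chi,\cdot,\cdot)$ satisfies \eqref{osgood}, with constants independent of $\chi$. For fixed $(t,\h)$, the maps $\chi\mapsto\chi_t$ and $\chi\mapsto k(\chi,t,\h)$ are continuous for the $L^1$ distance, the second one uniformly.
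\end{prop}

\begin{proof}
The velocity in \eqref{cell} satisfies
\begin{equation}\label{Mcell}
\cM_Gv=\beta(\chi_t-m)G,\qquad\Div v=\beta(\chi_t-m).
\end{equation}
To construct a solution, compute $\varphi(t)$ from the delayed pattern $\chi_{\max(t-\delta,0)}$. This problem is solved step by step using (F1). The flows and their inverses are equicontinuous and have bounded Jacobians. Along a sequence $\delta\to0$ they converge uniformly, the patterns converge in $C_tL^1$, and the limit solves \eqref{cell}. For any solution, $m'=\int\chi_t\Div v=\beta m(1-m)$.

Now take two solutions, with data $(\chi_i,\h_i)$, and let $b=|\beta_1|+|\beta_2|$. Gr\"onwall's lemma gives $|m_1-m_2|\lesssim\|\chi_1-\chi_2\|_1+\int_0^t|\beta_1-\beta_2|$. By \eqref{Mcell}, Proposition \ref{key} applies with
\[
e\lesssim|\beta_1-\beta_2|+b\Big(|G_1-G_2|+\|\chi_1-\chi_2\|_q+\int_0^t|\beta_1-\beta_2|\Big).
\]
This proves the uniform continuity of $k$ in $\chi$. If $\chi_1=\chi_2$, then $n+\int_0^t|\beta_1-\beta_2|$ is a subsolution of the integral equation for $\Gamma$, which gives \eqref{osgood}.

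If also $\h_1=\h_2$, then $n=0$ and $\Phi_2=\Phi_1+\xi(t)$. By translation invariance $v_2=v_1(\cdot-\xi)$, so $\xi'=0$. This proves uniqueness. The continuity of $\chi\mapsto\chi_t$ follows from uniqueness and the compactness used above.
\end{proof}

Give histories the topology of $C_{loc}\times L^1_{loc}$. Stopping the evolution at time $t$ amounts to freezing $G$ and setting $\beta=0$ afterwards. So \eqref{osgood} shows that the functions $k(\chi,\cdot,\cdot)$ are equicontinuous in $(t,\h)$. Fix a countable dense set $\mathcal H$ of such pairs.

For a dyadic cube $Q=a_Q+2^{-j}(0,1)^3$, define a pattern by
\[
\chi_Q^\eps(z)=c_0^\eps(a_Q+2^{-j}z),\qquad z\in(0,1)^3 .
\]
By a diagonal extraction, the limit
\begin{equation}\label{kQ}
k_Q(t,\h)=\lim_{\eps\to0}k(\chi_Q^\eps,t,\h)
\end{equation}
exists for all $Q$ and all $(t,\h)\in\mathcal H$, hence for all $(t,\h)$. \emph{This is the subsequence of Theorem \ref{main}.}

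Let $\cK_j(a,t,\h)=k_Q(t,\h)$, where $Q$ is the cube of generation $j$ containing $a$. Along a subsequence of the generations, for all $(t,\h)\in\mathcal H$,
\begin{equation}\label{defK}
\cK_j(\cdot,t,\h)\rightharpoonup\cK(\cdot,t,\h)\quad\text{weakly-}\star\text{ in }L^\infty .
\end{equation}
On $\mathcal H$, and for integer $L$, the inequalities of Definition \ref{law} pass to the limit outside a single null set of points $a$. On that null set we put $\cK=\kappa_{\min}G(t)$. Then $\cK$ extends by continuity to a conductivity law, and \eqref{defK} holds for all $(t,\h)$.

\subsection{Characterization of the heat flux}

\begin{prop}\label{ident}
In the setting of Proposition \ref{limit}, define $K$ by \eqref{closure}. Then $\kappa(c^\eps(t))I$ H-converges to $K(t)$ for every $t$, and $\kappa(c^\eps)\nabla\theta^\eps\rightharpoonup K\nabla\theta$ in $L^2_tL^2$.
\end{prop}

\begin{proof}
Fix $t$. By (F2) we may assume that $\kappa(c^\eps(t))I$ H-converges to some $K'$, and we must show that $K'=K(t)$.

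\emph{Step 1: zooming in on a trajectory.} Almost every point $a$ lies on no dyadic boundary and is such that $X(t,a)$ is a Lebesgue point of $K'$. Fix such a point. In Steps 1 and 2, the symbols $F$, $G=F^{-1}F^{-\top}$, $\alpha$ and $\beta$ denote values along its trajectory, as functions of the time $\tau\le t$. Let $Q_j=a_j+2^{-j}(0,1)^3$ be the dyadic cube containing $a$. For $z\in(0,1)^3$ set
\begin{gather*}
P_j(\tau,z)=X(\tau,a_j)+2^{-j}F(\tau)z,\qquad\hat c(\tau,z)=c^\eps(\tau,P_j(\tau,z)),\\
v(\tau,z)=2^jF^{-1}\big[u^\eps(\tau,P_j(\tau,z))-u(\tau,X(\tau,a_j))\big]-F^{-1}F'z .
\end{gather*}
Then $\hat c$ is transported by $v$, and $\hat c(0)=\chi^\eps_{Q_j}$. Since $F'=\nabla u(\tau,X(\tau,a))F$, we find
\[
\cM_Gv=F^{-1}\big[(\cM_Iu^\eps)(\tau,P_j)-(\cM_Iu)(\tau,X(\tau,a))\big]F^{-\top}.
\]
Let $o(1)$ denote quantities that vanish as $\eps\to0$ and then $j\to\infty$. The uniform convergence of $u^\eps$, together with \eqref{reg} and \eqref{structure}, gives
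\begin{equation}\label{zoom}
\int_0^t\Big(\|v\|_\infty+\|\cM_Gv-\beta(\hat c-\alpha)G\|_\infty\Big)\,d\tau=o(1).
\end{equation}

\emph{Step 2: comparison with the cell problem.} Fix $\delta>0$ and a cutoff $\zeta\in C_c^\infty((0,1)^3;[0,1])$ equal to one on $[\delta,1-\delta]^3$. We apply Proposition \ref{key} with $\chi_1=\chi_2=\chi^\eps_{Q_j}$ and $G_1=G_2=G$. We take for $v_1$ the periodic extension of $\zeta v$, and for $v_2$ the velocity of the cell problem with history $\h_a$.

Since $\cM_Gv_1=\zeta\cM_Gv+O(|\nabla\zeta||v|)$, \eqref{zoom} allows us to take $b=C|\beta|+o(1)$ in $L^1$, with $C$ independent of $\delta$. Hence $L$ and $q$ are independent of $\delta$.

By \eqref{zoom}, trajectories of $v_1$ move by $o(1)$. Those starting in $[2\delta,1-2\delta]^3$ are therefore trajectories of $v$, and $\hat c$ is constant on them. The volume fraction $m$ of the cell problem and $\alpha$ solve the same differential equation, with $m(0)=\alpha(0)+o(1)$. So $m=\alpha+o(1)$ uniformly. Comparing \eqref{zoom} with \eqref{Mcell}, we obtain
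\[
\int_0^te\lesssim\delta^{1/q}+o(1).
\]
The pattern transported by $v_1$ agrees with $\hat c(t)$ on $[3\delta,1-3\delta]^3$. Using Proposition \ref{key} and (F3), and then letting $\delta\to0$, we conclude that
\[
k(\chi^\eps_{Q_j},t,\h_a)=\hom\big(\kappa(\hat c(t))G(t)\big)+o(1).
\]
As $\eps\to0$, the field $\kappa(\hat c(t))G(t)$ H-converges to $F^{-1}K'(P_j(t,\cdot))F^{-\top}$. As $j\to\infty$, the latter tends in $L^1$ to a constant, by the choice of $a$. So (F2), (F3) and \eqref{kQ} give
\begin{equation}\label{pt}
\cK_j(a,t,\h_a)\to F^{-1}K'(X(t,a))F^{-\top}.
\end{equation}

\emph{Step 3: conclusion.} By \eqref{reg}, the map $a\mapsto\h_a$ is continuous, so it is a uniform limit of piecewise constant maps. Equicontinuity and \eqref{defK} show that the left side of \eqref{pt} converges weakly-$\star$ to $\cK(a,t,\h_a)$, along the chosen generations. Hence $K'=K(t)$.

For $\psi\in L^2(\T^3)^3$, the quantity $I^\eps(t)=\int(\kappa(c^\eps)\nabla\theta^\eps-K\nabla\theta)\cdot\psi$ is bounded. By (F2), $I^\eps(t)\mathbf 1_{\{\|\cL\theta^\eps(t)\|_2\le\Lambda\}}\to0$ for each $\Lambda$ and almost every $t$. The remaining times have measure $O(\Lambda^{-2})$, uniformly in $\eps$. So $I^\eps\to0$ in $L^1(0,T)$.
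\end{proof}

\subsection{Regularity and uniqueness for the macroscopic system}

We pass to Lagrangian variables: $U=u\circ X$, $\Theta=\theta\circ X$ and $\mathbf z=(F,\alpha\circ X,\rho_\pm\circ X)$. The system \eqref{macro}, \eqref{closure} takes the form
\begin{equation}\label{L}
\begin{aligned}
\partial_t\mathbf z&=\mathcal Z(\mathbf z,\nabla U,\Theta),\\
\rho_0\partial_tU&=\Div\big(\mathbb A(\mathbf z)\nabla U-\Theta\,\Pi(\mathbf z)\big),\\
\mathfrak e_0\partial_t\Theta&=\Div(B\nabla\Theta)+\mathcal F(\mathbf z,\nabla U,\Theta),\qquad B=\det F\;\cK(a,t,\h_a).
\end{aligned}
\end{equation}
The weights $\rho_0,\mathfrak e_0$ are positive and Lipschitz. The functions $\mathcal Z,\mathbb A,\Pi,\mathcal F$ are smooth near the range of the solution, and $\mathcal F=\det F\,(S:\nabla u)\circ X$. The tensor $\mathbb A$ is the pull-back of a Lam\'e tensor with shear viscosity $\mu$ and longitudinal viscosity $(\alpha_+/\nu_++\alpha_-/\nu_-)^{-1}$. It therefore satisfies the Legendre--Hadamard condition. The matrix $B$ is uniformly elliptic, but only measurable in $a$.

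\begin{prop}\label{unique}
The limit of Proposition \ref{limit} is a solution of \eqref{macro}, \eqref{closure}. There is at most one solution on $[0,T]$ with the given data.
\end{prop}

\begin{proof}
For the limit, $\mathcal F\in L^\infty_tL^3$, and $\mathbf z$ is H\"older continuous by \eqref{reg}. By (F4) applied to $\Theta-\theta_0$, the temperature is H\"older continuous. By (F5) applied to $U-u_0$, so is $\nabla U$. Together with Proposition \ref{ident}, this proves the first assertion.

Consider two solutions, and let $\delta$ denote their difference. Fix a small $\gamma>0$, and write $\|\cdot\|_{(t)}$ for the parabolic H\"older norm of exponent $\gamma$ on $[0,t]\times\T^3$. Set
\[
x(t)=\|\nabla\delta U\|_{(t)}+\|\delta\Theta\|_{(t)},\qquad y(t)=\|\delta\mathbf z\|_{(t)}+\sup_a\Gamma_a(t),
\]
where $\Gamma_a$ is the function in \eqref{osgood} for the two histories of the particle $a$. The first equation of \eqref{L} and \eqref{osgood} give
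\begin{equation}\label{y}
y(t)\lesssim\int_0^t\big(x+\omega(y)\big),\qquad\sup_{[0,t]}\|\delta B\|_\infty\lesssim y(t).
\end{equation}
For the H\"older seminorm of $\delta\mathbf z$ in time, we have used that $\delta\mathcal Z$ vanishes initially and can be extended by zero to negative times. By (F5), $\|\nabla\delta U\|_{(t)}\lesssim y(t)+\|\delta\Theta\|_{(t)}$.

Suppose that the solutions agree on $[0,t_0]$, with $t_0\ge0$. We have
\[
\mathfrak e_0\partial_t\delta\Theta-\Div(B_1\nabla\delta\Theta)=\Div(\delta B\,\nabla\Theta_2)+\delta\mathcal F .
\]
By (F4), the Morrey norm $[\nabla\Theta_2]_\gamma$ is finite. By (F4) again, the first source contributes $O(y(t))$ to $\|\delta\Theta\|_{(t)}$. The second source is bounded by $C(x+y)(t)$. Its contribution is $O((t-t_0)(x+y))$ in the sup norm by the maximum principle, and $O(x+y)$ in a H\"older norm of exponent larger than $\gamma$ by (F4). Interpolating, we get for some $\iota>0$
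\[
x(t)\lesssim y(t)+(t-t_0)^\iota x(t).
\]
Hence $x\lesssim y$ on an interval of fixed length after $t_0$. There, \eqref{y} and Osgood's lemma give $x=y=0$, and then $\delta U=0$ by \eqref{L}. Finitely many such intervals cover $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{compact}, \ref{limit}, \ref{ident} and \ref{unique}, any bounded family on any interval $[0,T]$ converges, without further extraction, to the unique solution. This gives (iii) and, with Theorem \ref{bounds}, also (i).

For (ii), let $T<T^*$, and let $\mathcal N=\int_0^TN^2$ be computed for the macroscopic solution. For each $\eps$, consider the smooth approximations of Appendix \ref{app:ex}, indexed by $n$. Say that $T_1\le T$ is \emph{reached} if, for all small $\eps$ and all $n\ge n(\eps)$, they exist on $[0,T_1]$ with size bounded independently of $\eps$ and $n$. By Corollary \ref{local}(b), some positive time is reached.

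Suppose that $T_1$ is reached. Subsequential limits as $n\to\infty$ form a bounded family of Hoff solutions, which converges to the macroscopic solution. Applying Proposition \ref{compact} to each of the two limits, we get
\[
\limsup_{\eps\to0}\,\limsup_{n\to\infty}\int_0^{T_1}N_{\eps,n}^2\le\mathcal N .
\]
By Corollary \ref{local}(a), for small $\eps$ and large $n$, the states at time $T_1$ satisfy \eqref{data} with a constant $M'$ depending only on $M$, $T$ and $\mathcal N$. By Corollary \ref{local}(b) and Lemma \ref{cont}, the time $\min(T,T_1+T_0(M'))$ is reached. Since $M'$ does not depend on $T_1$, the time $T$ is reached after finitely many steps.
\end{proof}

\section{Periodic and random mixtures}\label{sec:ex}

We now prove Theorem \ref{examples}. In case (i), $\chi_Q^\eps=\chi(2^{n-j}\cdot)$ for $n\ge j$. By uniqueness, its evolution is the rescaled evolution of $\chi$. This rescaling does not change $\hom$, so $k_Q=k(\chi,\cdot,\cdot)$ for every $Q$.

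\subsection{Stationary ergodic partitions}

\begin{lemma}\label{still}
Fix $(t,\h)$. If a sequence of patterns converges weakly-$\star$ to a constant, then the solutions of \eqref{cell} satisfy $\sup_{[0,t]}\|\nabla\varphi\|_\infty\to0$.
\end{lemma}

\begin{proof}
The Jacobian of the cell flow $\Phi$ is $J=\exp\int_0^\tau\beta(\chi-m)$. Since $\chi\in\{0,1\}$, the product $(\chi-m(\tau))J$ is an affine function of $\chi$. It has zero mean, so it equals $C(\tau)(\chi-m(0))$, with $C(\tau)$ bounded. For continuous $\psi$, it follows that
\[
\int(\chi_\tau-m(\tau))\psi=C(\tau)\int(\chi-m(0))\,\psi\circ\Phi(\tau).
\]
The functions $\psi\circ\Phi(\tau)$ lie in a fixed compact subset of $C^0$. Hence $\chi_\tau-m(\tau)\rightharpoonup0$, uniformly in $\tau$. Elliptic regularity gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(ii)]
Assume first that $\alpha_0=s$ is constant. Fix $(t,\h)$ and a small $\delta>0$. Tile $\R^3$ by the cubes $\ell(i+(0,1)^3)$, $i\in\Z^3$. In each tile, rescaled to the unit torus, solve \eqref{cell} with the pattern $\mathbf 1_{\{Z<s\}}$. Call the tile \emph{good} if
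\[
|m(0)-s|+\sup_{[0,t]}\|G\nabla\varphi\|_\infty\le\delta^2 .
\]
By the ergodic theorem and Lemma \ref{still}, a tile is good with probability at least $1-\delta$ when $\ell$ is large. We also choose $\ell$ so that $Z$ is ergodic under $\ell\Z^3$. This excludes only countably many values, because the translation group has at most countably many eigenfrequencies.

Let $\chi^\ell$ be the juxtaposition of the evolved tiles at time $t$. It is stationary and ergodic under $\ell\Z^3$. By (F2), $\kappa(\chi^\ell(\cdot/\eps))G(t)$ almost surely H-converges to a deterministic constant matrix $K_\delta$.

Given a dyadic cube $Q$, we compare two flows on the torus obtained from $Q/\eps$. Note that $\cM_Gv$ is unchanged when space and velocity are rescaled together. The field $v_2$ is the cell velocity for the pattern $\chi_Q^\eps$. In each good tile contained in $Q/\eps$, the field $v_1$ is the cell velocity of that tile times a cutoff $\zeta$ as in Proposition \ref{ident}, with $|\nabla\zeta|\lesssim1/\delta$ in the units of the tile. Elsewhere $v_1=0$.

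Then $|\cM_Gv_i|\lesssim|\beta|$, uniformly in $\delta$. Trajectories of $v_1$ move by $O(\delta^2)$ in the units of a tile. Thus, outside boundary layers of width $3\delta$, the field $v_1$ reproduces the cell evolution in each good tile. By the ergodic theorem, for small $\eps$ these layers and the remaining tiles occupy a fraction $O(\delta)$ of the volume. Also, the volume fractions of the good tiles and of $\chi_Q^\eps$ differ by $O(\delta)$ on $[0,t]$.

By \eqref{Mcell}, $e\lesssim|\beta|\delta^{1/q}$. The pattern transported by $v_1$ differs from $\chi^\ell$ on a fraction $O(\delta)$ of the volume. Proposition \ref{key}, (F2) and (F3) give, almost surely,
\[
\limsup_{\eps\to0}|k(\chi_Q^\eps,t,\h)-K_\delta|\le\varrho(\delta),
\]
where $\varrho(\delta)\to0$ is deterministic. Along a sequence $\delta\to0$, the matrices $K_\delta$ are therefore Cauchy, and $k(\chi_Q^\eps,t,\h)$ converges almost surely to their limit $k_*(s,t,\h)$. This limit is independent of $Q$. It is continuous in $s$, by Proposition \ref{cellprop}.

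Now let $\alpha_0$ vary. Almost surely, the above convergence and the ergodic theorem hold for all rational $s$, all dyadic $Q$ and all $(t,\h)\in\mathcal H$. In the limit $\eps\to0$, the pattern $\chi_Q^\eps$ differs from the pattern with constant level $s$ on a set of measure at most $2\sup_Q|\alpha_0-s|$. Hence $c_0^\eps\rightharpoonup\alpha_0$. By Proposition \ref{cellprop}, every extraction in \eqref{kQ} gives $\cK_j(a,t,\h)\to k_*(\alpha_0(a),t,\h)$. All subsequences thus lead to the same law, and to the same macroscopic solution.
\end{proof}

\subsection{The memory effect}

\begin{proof}[Proof of Theorem \ref{examples}(iii)]
Let $\chi$ be the indicator of a ball of small radius $r$, and let $\beta=\mathbf 1_{(1,2)}$. For $G_1\equiv I$, uniqueness preserves the cubic symmetry, so $k(\chi,3,\h_1)$ is a multiple of $I$. Let $G_2$ equal $I$ at times $0$ and $3$, and $F_*^{-2}$ on $[1,2]$, where $F_*=\operatorname{diag}(2,1,1)$.

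The pattern moves only during $[1,2]$. In the variable $y=F_*z/r$, its velocity for the second history is $\nabla\Delta^{-1}(\chi_t-m)$, on a torus of size comparable to $1/r$. The inclusion has bounded volume, so it has bounded velocity and stays in a fixed ball. Let $r\to0$. By compactness of the flows and uniqueness for aggregation patches \cite{BLL}, the inclusion converges in $L^1$ to the patch in $\R^3$ with velocity $\nabla\Delta^{-1}\chi_t$, starting from the ellipsoid with semi-axes $(2,1,1)$.

Inside an ellipsoid with semi-axes $a_i$, this velocity is $(N_iy_i)_i$, where the $N_i$ are the depolarizing factors \cite{Mi}. They depend only on the ratios of the axes, and $N_i<N_j$ when $a_i>a_j$. So the patch remains an ellipsoid, with $a_i'=N_ia_i$ and $a_2=a_3$. The ratio $a_1/a_2$ solves an autonomous scalar equation and initially decreases, so it ends below $2$. Back in the variable $z/r$, the final inclusion thus converges to an ellipsoid $\mathcal E$ that is not a ball.

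The rescaled gradients of the correctors are bounded in $L^2$. They converge weakly to the corrector of the single inclusion $\mathcal E$, whose field is uniform in $\mathcal E$ \cite{Mi}. With $N_{\mathcal E}$ the matrix of depolarizing factors of $\mathcal E$, we get
\[
r^{-3}\big(k(\chi,3,\h_2)-\kappa_-I\big)\to|\mathcal E|\,\kappa_-(\kappa_+-\kappa_-)\big(\kappa_-I+(\kappa_+-\kappa_-)N_{\mathcal E}\big)^{-1}.
\]
This matrix is not a multiple of $I$, so the two conductivities differ for small $r$. The volume fractions agree, since they depend only on $\beta$.
\end{proof}

\appendix
\section{Notations and classical results}\label{app:not}

We write $\|\cdot\|_s$ for the norm of $L^s(\T^3)$, and $L^r_tE$ for $L^r(0,T;E)$. The entries of $\nabla v$ are $\partial_jv_i$, and $\Div$ acts on rows. Compositions with flows are taken at fixed time. The subscripts $\min$ and $\max$ refer to the two gases. If $w$ is a continuous Sobolev function and $|\nabla w|^*$ is the Hardy--Littlewood maximal function of its gradient, then for all $x,y$ (see \cite{Ha})
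\begin{equation}\label{haj}
|w(x)-w(y)|\le C_*\operatorname{dist}(x,y)\big(|\nabla w|^*(x)+|\nabla w|^*(y)\big).
\end{equation}

\medskip\noindent\textbf{(F1) Flows} \cite{Yu,DL}. Let $v\in L^1_tH^1$, $|G^{\pm1}|\le L$ and $\|\cM_Gv\|_\infty\le b(t)\in L^1$. Then $|\Div v|\lesssim b$, because $\operatorname{tr}(G^{-1}\cM_Gv)=3\Div v$. By \eqref{M} and Calder\'on--Zygmund theory, $\|\nabla v\|_s\lesssim sb$ for $s\ge2$, and $v$ is log-Lipschitz with constant $Cb$. Its flow $\Phi$ is unique, and $\Phi^{\pm1}$ are H\"older continuous in space, with bounds depending only on $L$ and $\int b$. The change of variables formula holds with Jacobian $\exp\int_0^t\Div v\circ\Phi$. Bounded solutions of the transport and continuity equations are given by characteristics.

\medskip\noindent\textbf{(F2) H-convergence} \cite{MT,JKO}. A uniformly elliptic sequence of symmetric matrix fields $B^\eps$ has a subsequence that H-converges to a field $B$ with the same bounds. This means that $B^\eps\nabla w^\eps\rightharpoonup B\nabla w$ whenever $w^\eps\rightharpoonup w$ in $H^1$ and $\Div(B^\eps\nabla w^\eps)$ is precompact in $H^{-1}$, on any open subset. Applied to the correctors, this shows that H-convergence in the open unit cube implies $\hom B^\eps\to\hom B$. If $B$ is random, stationary and ergodic under a lattice, then $B(\cdot/\eps)$ almost surely H-converges to a deterministic constant matrix.

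\medskip\noindent\textbf{(F3) Meyers' estimate} \cite{Me}. There are $q\in[2,\infty)$ and $C$, depending only on the ellipticity constants, such that $|\hom B-\hom B'|\le C\|B-B'\|_q$. Indeed, the correctors $\psi,\psi'$ are bounded in $W^{1,m}$ for some $m>2$, and
\[
\xi\cdot(\hom B-\hom B')\xi=\int(B-B')(\xi+\nabla\psi)\cdot(\xi+\nabla\psi').
\]

\medskip\noindent\textbf{(F4) The De Giorgi--Nash estimate in Morrey form} \cite{Gr}. Let $\|\cdot\|_{\gamma}$ denote the norm of $C^{\gamma/2,\gamma}([0,T]\times\T^3)$ in this paragraph and the next. Let $[g]_\gamma^2$ be the supremum of $r^{-3-2\gamma}\iint|g|^2$ over all parabolic cylinders of radius $r\le1$, intersected with $[0,T]\times\T^3$. Let $\mathfrak e_0(a)$ and $B(t,a)$ be measurable, bounded and uniformly positive. There is $\gamma_0>0$ such that, for $0<\gamma<\gamma_0$, the weak solution of $\mathfrak e_0\partial_tw-\Div(B\nabla w)=f+\Div g$ with $w(0)=0$ satisfies
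\[
\|w\|_\gamma+[\nabla w]_\gamma\lesssim\|f\|_{L^\infty_tL^3}+[g]_\gamma .
\]

\medskip\noindent\textbf{(F5) The Schauder estimate in divergence form} \cite{Sc}. Let $\mathbb A\in C^{\gamma/2,\gamma}$ satisfy the Legendre--Hadamard condition uniformly, and let $\rho_0(a)$ be positive and Lipschitz. The weak solution of $\rho_0\partial_tw-\Div(\mathbb A\nabla w)=\Div g$ with $w(0)=0$ satisfies $\|\nabla w\|_\gamma\lesssim\|g\|_\gamma$. Division by $\rho_0$ reduces this to the case $\rho_0=1$, with bounded lower order terms.

\section{Existence of solutions to the mesoscopic system}\label{app:ex}

\subsection{Smooth solutions}

The system \eqref{meso} is symmetric hyperbolic in $(c,\rho)$ and strongly parabolic in $(u,\theta)$. Smooth data with $\rho_0,\theta_0>0$ therefore give a local smooth solution \cite{Ka}. By the usual $H^s$ energy estimate, it continues as long as the unknowns and their first spatial derivatives stay bounded, and $\rho,\theta$ stay away from zero.

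\begin{lemma}\label{cont}
A smooth solution of finite size on $[0,T)$, $T<\infty$, extends smoothly beyond $T$.
\end{lemma}

\begin{proof}
Here the bounds may depend on the smooth data, and $\gamma>0$ may decrease from line to line. By Proposition \ref{ell}, $\sigma,\Omega,\theta\in L^2_tC^\gamma$. By (F1) and \eqref{lag}, $c$ and $\rho$ are H\"older continuous in $(t,x)$. Hence $\Div u$, and then $\nabla u$, belong to $L^2_tC^\gamma$. So the flow is $C^{1,\gamma}$ and $\nabla c$ is H\"older continuous. The maximum principle bounds $\theta$ and $1/\theta$.

The equations for $u$ and $\theta$ can now be viewed as linear parabolic equations with H\"older leading coefficients, to which the $L^s$ and Schauder theories apply \cite{LSU}. Since $S:\nabla u\in L^1_tL^\infty\cap L^\infty_tL^3\subset L^4_{t,x}$, we get $\theta\in W^{2,1}_4$. Thus $\theta$ is H\"older continuous and $\nabla\theta\in L^{20}_{t,x}$.

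The formula $\rho\circ X=\rho_0\exp(-\int_0^t\Div u\circ X)$ gives $\|\nabla\rho(t)\|_{20}\lesssim1+\int_0^t\|\nabla^2u\|_{20}$. The $L^{20}$ estimate for the momentum equation and Gr\"onwall's lemma yield $u\in W^{2,1}_{20}$. So $\nabla u$ is H\"older continuous, and then so is $\nabla\theta$. The same Gr\"onwall argument in H\"older norms bounds $\nabla^2u$ and $\nabla\rho$.
\end{proof}

\subsection{Hoff solutions}

\begin{proof}[Proof of Theorem \ref{bounds}]
Let $\phi_n$ be a sequence of mollifiers. Take $c_{0,n}=\phi_n*c_0$, $\rho_{0,n}=\phi_n*\rho_0$ and $\theta_{0,n}=\phi_n*\theta_0+1/n$. Let $u_{0,n}$ have mean $\av{u_0}$, with
\[
\Omega_{0,n}=\phi_n*\Omega_0,\qquad\Div u_{0,n}=\frac{\phi_n*\sigma_0+s_n+p_{0,n}}{\nu(c_{0,n})},
\]
where the constant $s_n\to0$ gives the right side zero mean. Then $u_{0,n}\to u_0$ in $H^1$ and $\Div S_{0,n}=\phi_n*\Div S_0$. For large $n$ these data satisfy \eqref{data}, and \eqref{small} if it is assumed, with $2M$ and $2\delta$ in place of $M$ and $\delta$. By Corollary \ref{local}, Proposition \ref{global} and Lemma \ref{cont}, the smooth solutions exist on the stated intervals, with the stated bounds.

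We extract a subsequence by Proposition \ref{compact}. The flows and their inverses converge uniformly, the Jacobians are bounded above and below, and the data converge in $L^1$. So \eqref{lag} shows that $c_n$ and $\rho_n$ converge strongly in $L^s_{t,x}$ for every $s<\infty$. Every term of \eqref{meso} then passes to the limit, and the bounds persist by lower semicontinuity.
\end{proof}

\end{document}
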